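\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}{Definition}[section]
\newtheorem{assumpt}{Assumption}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\softmax}{\operatorname{softmax}}
\newcommand{\Nm}{N_{\mathrm{mlp}}}
\newcommand{\Lm}{L_{\mathrm{mlp}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\wh}{\widehat}

\title{Minimax Rates for Transformer-Based\\ Next-Token Prediction in a Language Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

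\begin{document}
\maketitle

\begin{abstract}
The nonparametric two-factor language model of Kong, Dexheimer and Schmidt-Hieber combines a linguistic function shared by all documents with a latent context function. We determine its minimax prediction risk, up to logarithmic factors, in terms of the number $n$ of documents, the document length $T$ and the vocabulary size. All H\"older exponents and all token embeddings are allowed. The shared components can be learned with effective sample size $nT$, and a transformer whose training continues on the prompt attains the optimal rate. Fixing the weights of a narrow transformer before the prompt is seen costs an additional term of order $1/n$. We also improve the known bound for the cross-entropy minimizer.
\end{abstract}

\section{Introduction}

One way to explain the success of a network architecture is to model the data it was designed for and to prove that it learns this model at the best possible rate. Such results are available for feedforward networks in regression \cite{SH} and for transformers that solve regression problems in context \cite{KNS,Ching,SeoKim}. Text fits neither framework. The observations are discrete and dependent, the vocabulary is large, and part of the structure changes between documents.

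Kong, Dexheimer and Schmidt-Hieber \cite{KDS} introduced the nonparametric two-factor (N2F) language model for this purpose. It involves a $\beta_1$-smooth linguistic function and a $\beta_2$-smooth context function, which act on token embeddings of dimensions $m_1,m_2$ and have effective input dimensions $d_1,d_2$. For $n$ documents of length $T+1$ over $W$ tokens, they bound the Kullback--Leibler risk of a cross-entropy minimizing transformer by
\begin{equation}\label{eq.old}
\tilde O\Big(\frac Wn+n^{-\frac{2\beta_1}{2\beta_1+d_1}}+T^{-\frac{2\beta_2}{2\beta_2+d_2}}+W^{-\frac{2\beta_2}{m_2-1}}\Big).
\end{equation}
This requires $\beta_2\le1$ and a context embedding that is spread almost uniformly over the sphere, and no lower bound is given. The authors ask whether higher smoothness of the context function can be exploited and whether the rate for the linguistic function can improve with $T$. They also conjecture that transformers benefit from low-dimensional embedding geometry.

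We answer these questions and find the optimal rate. Let
\begin{equation}\label{eq.rate}
\cR(s,T):=1\wedge\bigg\{\frac Ws+\Big(s^{-\frac{2\beta_1}{2\beta_1+d_1}}\wedge\frac{W^{r_1}}s\Big)+\Big(T^{-\frac{2\beta_2}{2\beta_2+d_2}}\wedge\frac{W^{r_2}}T\Big)\bigg\},
\end{equation}
where $r_1,r_2$ are the numbers of tokens on which the two functions depend. The estimator of \cite{KDS} has risk $\tilde O(\cR(n,T))$ for all $\beta_1,\beta_2>0$ and all embeddings (Theorem~\ref{thm.erm} and Corollary~\ref{cor.main}). In particular, the last term in \eqref{eq.old} can be removed. The minimax rate is $\cR(nT,T)$. It is attained by a transformer drawn from a Gibbs distribution that uses the training documents and the prompt (Theorems~\ref{thm.gibbs} and~\ref{thm.lower}). One might hope to attain it by ordinary pre-training. This is impossible in general: for transformers with fixed weights and model dimension much smaller than $W$, the best rate is $\cR(nT,T)+1/n$ (Theorem~\ref{thm.fixed}).

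The main step is a new approximation result. We reduce the estimation of the context function to a weighted linear regression in the mean parameter of an exponential family. This regression can be analyzed without conditions on the design, and two transformer blocks carry it out with polylogarithmically many parameters beyond the embeddings and the linguistic function.

Sections~\ref{sec.model} and~\ref{sec.class} recall the model and the transformer class. Section~\ref{sec.risk} contains the risk bounds, Section~\ref{sec.sketch} explains the approximation result, and Section~\ref{sec.related} discusses the literature. The remaining proofs are in the appendices.

\subsection{Notation}
We write $[k]=\{1,\ldots,k\}$ and $X_{s:t}=(X_s,\ldots,X_t)$. The standard basis vectors are $e_1,e_2,\ldots$, and $\clip_a$ truncates each entry to $[-a,a]$. For $v\in\R^W$, $\Var(v)$ is the variance of $v_w$ for uniformly distributed $w$. For probability vectors, $\KL(p,q)=\sum_wp_w\log(p_w/q_w)$ and $\dH^2(p,q)=\sum_w(\sqrt{p_w}-\sqrt{q_w})^2$. For positive definite $V$, $\|u\|_V^2=u^\top Vu$. Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the model constants $(m_1,m_2,r_1,r_2,\delta_1,\delta_2,\beta_1,\beta_2,K)$ introduced below. The symbol $\tilde O$ also hides a power of $\log(nTW)$.

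\section{Statistical modeling of next-token prediction}\label{sec.model}

Tokens are elements of $[W]$, with $W\ge2$. Fix integers $m_1,r_1,r_2\ge1$, $m_2\ge2$ and numbers $\delta_1,\delta_2>0$. Put $r=r_1\vee r_2$, $d_1=m_1r_1$ and $d_2=(m_2-1)r_2$. The unknowns of the N2F model are embeddings $\phi_1:[W]\to[-1,1]^{m_1}$ and $\phi_2:[W]\to\mathbb S^{m_2-1}$, a linguistic function $g_0$, and a distribution $\Pi$ of context functions $h$, where
\[
g_0:[-1,1]^{m_1r_1}\to[-\delta_1,\delta_1]^{m_1},\qquad h:[-1,1]^{m_2r_2}\to\delta_2\mathbb S^{m_2-1}.
\]
For $x\in[W]^r$, let $z_j(x)$ stack the $\phi_j$-embeddings of the last $r_j$ tokens of $x$. Write $x_t=X_{t-r:t-1}$, and embed tokens with nonpositive index as zero. A document is generated by drawing $h\sim\Pi$ and then drawing $X_t$, for $t=1,\ldots,T+1$, from
\[
p_0(h,x_t)=\softmax f_0(h,x_t),\qquad f_0(h,x)_w=g_0(z_1(x))^\top\phi_1(w)+h(z_2(x))^\top\phi_2(w).
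\]
The logits are bounded by $M_0:=\delta_1m_1+\delta_2$. With $\gamma=e^{2rM_0}$, it follows that
\begin{equation}\label{eq.doeblin}
\gamma^{-1}W^{-k}\le\mathbb P\big(X_{t+1:t+k}=x\,\big|\,h,X_{1:t}\big)\le\gamma W^{-k},\qquad t\ge0,\ k\le r,\ x\in[W]^k.
\end{equation}

We observe $n\ge1$ independent documents $X^{(i)}_{1:T+1}$ and the \emph{prompt} $X_{1:T}$ of a further independent document with context function $h$. Throughout, $T\ge8r$. An estimator $\wh p$ is a possibly randomized probability vector computed from these data. As in \cite{KDS}, its risk is
\[
R(\wh p\,)=\E\,\KL\big(p_0(h,x_{T+1}),\wh p\,\big).
\]

\section{The transformer function class}\label{sec.class}

We use the architecture of \cite{KDS} without modification.

\begin{defi}[Transformer function class]
Let the model dimension $N$ be a multiple of $4$, and let $A=N/4$. For input length $\ell$, the positional encoding is
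$q_t=(\sin(t\ell^{-a/A}),\cos(t\ell^{-a/A}))_{a\in[A]}\in\R^{N/2}$.
An input $X_{1:\ell}$ is encoded as $v_t=Ee_{X_t}+(0,q_t)\in\R^N$. Each of $L$ blocks applies an attention layer with $H$ heads,
\[
v_t\mapsto v_t+\sum_{i=1}^H\sum_{s=1}^\ell\frac{\exp(v_s^\top U_iv_t)}{\sum_{s'}\exp(v_{s'}^\top U_iv_t)}\,V_iv_s,
\]
and then, at every position, a ReLU multilayer perceptron (MLP) $\R^N\to\R^N$ with $\Lm$ hidden layers of width $\Nm$. The output is $f(X_{1:\ell})=\clip_M(Dv_\ell)\in\R^W$, where $v_\ell$ is the final state at the last position. The class $\mathcal T(\ell)$ consists of all such $f$ for which the entries of $E$, $D$, the attention matrices and the MLP parameters lie in $[-B,B]$. We write $p_f=\softmax\circ f$.
\end{defi}

\section{Risk bounds}\label{sec.risk}

For $\beta=k+s$ with $k\in\{0,1,\ldots\}$ and $s\in(0,1]$, the norm $\|\cdot\|_{\mathcal C^\beta}$ adds the supremum norms of all partial derivatives of order at most $k$ and the $s$-H\"older seminorms of those of order $k$. For vector-valued functions we take the maximum over the components.

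\begin{assumpt}\label{ass.smooth}
For fixed $\beta_1,\beta_2>0$ and $K>\delta_2$, we have $\|g_0\|_{\mathcal C^{\beta_1}}\le K$ and, $\Pi$-almost surely, $\|h\|_{\mathcal C^{\beta_2}}\le K$.
\end{assumpt}

Let $\Theta$ be the set of all $(\phi_1,\phi_2,g_0,\Pi)$ satisfying this assumption. Nothing is assumed about the embeddings. They enter the bounds through their covering numbers.

\begin{defi}
For $\lambda\ge0$, let $\cN_j(\lambda)$ be the smallest number of groups in a partition of $[W]$ such that the $\phi_j$-image of each group has $\|\cdot\|_\infty$-diameter at most $\lambda$. Put
\[
\rho(T)=\inf_{\lambda\ge0}\Big(\lambda^{2\beta_2}+\frac{\cN_2(\lambda)^{r_2}}T\Big).
\]
\end{defi}

We always have $\cN_j(0)\le W$, $\cN_1(\lambda)\le\lceil2/\lambda\rceil^{m_1}$ and $\cN_2(\lambda)\lesssim1\vee\lambda^{-(m_2-1)}$.

\begin{assumpt}\label{ass.size}
Let $\Lambda=2+\log(TW)$, and let $k_0$ be the constant fixed in Appendix~\ref{app.construction}. We have
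\[
L\ge2,\quad H\ge r,\quad N\wedge\Lm\ge\Lambda^{k_0},\quad\Nm\ge N,\quad B\ge3N,\quad M\ge M_1:=2\delta_1m_1+2\delta_2\sqrt{m_2}.
\]
\end{assumpt}

Compared with \cite{KDS}, the logarithmic lower bounds and the constant $M_1$ are larger, while the condition $\Nm\ge T^\alpha$ is dropped. The size of the class is measured by
\[
Q=\big(WN+HLN^2+L\Lm\Nm^2\big)\big(L^2\Lm\log(HB\Nm)+\log(nT)\big).
\]
The estimator of \cite{KDS} is $\wh p_{\rm erm}=p_{\wh f}(X_{1:T})$, where $\wh f$ minimizes the cross-entropy $-\sum_{i=1}^n\log p_f(X^{(i)}_{1:T})_{X^{(i)}_{T+1}}$ over $\mathcal T(T)$.

\begin{thm}\label{thm.erm}
Suppose that Assumptions~\ref{ass.smooth} and~\ref{ass.size} hold. For every $\lambda\ge0$ with $N\cN_1(\lambda)^{r_1/2}\le\Nm$,
\[
R(\wh p_{\rm erm})\lesssim M\Big(\frac Qn+\lambda^{2\beta_1}+\rho(T)\log T\Big).
\]
\end{thm}

Theorem 1 of \cite{KDS} has $\inf_\lambda\{\lambda^{2\beta_2}+M^2/(T\varphi_W(\lambda)^{r_2})\}+\kappa_W^2$ in place of $\rho(T)$, with a restricted range of $\lambda$. There, $\kappa_W$ measures the deviation of $\phi_2$ from uniformity, and $\varphi_W(\lambda)$ is the smallest fraction of tokens in a Euclidean $\lambda$-ball around an embedded token. A maximal set of embedded tokens with mutual distances exceeding $2\lambda$ has at most $1/\varphi_W(\lambda)$ elements. Hence $\cN_2(4\lambda)\le1/\varphi_W(\lambda)$, and $\rho(T)$ is never of larger order than their expression.

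Our second estimator uses more of the data. Let $\ell=\lceil T/2\rceil$ and $\tau=T-\ell+1$. Each training document provides the $\tau$ \emph{examples} $(X_{t-\ell+1:t},X_{t+1})$, $t=\ell,\ldots,T$. The prompt provides those with $t<T$. Let $\mathcal F\subset\mathcal T(\ell)$ be a smallest $1/(nT)$-net in the supremum norm. Draw $i\in\{0,\ldots,n\}$ and $j\in\{0,\ldots,\tau-1\}$ independently and uniformly. Let $\mathcal L(f)$ be the cross-entropy of $p_f$, summed over the examples of the first $i$ training documents and the last $j$ examples of the prompt. Draw $\wh f\in\mathcal F$ with probability proportional to $\exp(-\mathcal L(f)/2)$, and set
\[
\wh p_{\rm Gibbs}=p_{\wh f}(X_{T-\ell+1:T}).
\]

\begin{thm}\label{thm.gibbs}
Under the conditions of Theorem~\ref{thm.erm},
\[
R(\wh p_{\rm Gibbs})\lesssim M\Big(\frac Q{nT}+\lambda^{2\beta_1}+\rho(T)\log T\Big).
\]
\end{thm}

By convexity, the bound also holds for the non-randomized estimator obtained by averaging over $(i,j,\wh f\,)$.

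\begin{cor}\label{cor.main}
Suppose that Assumption~\ref{ass.size} holds and that $L,H,N,\Lm,B,M$ are bounded by a fixed power of $\log(nTW)$. Let $\Nm=N\lceil J^{1/2}\rceil$, where $J=s^{d_1/(2\beta_1+d_1)}\wedge W^{r_1}$. For $s=n$ and $s=nT$, respectively,
\[
\sup_\Theta R(\wh p_{\rm erm})=\tilde O\big(\cR(n,T)\big),\qquad\sup_\Theta R(\wh p_{\rm Gibbs})=\tilde O\big(\cR(nT,T)\big).
\]
\end{cor}

\begin{proof}
Take $\lambda=0$ if $J=W^{r_1}$, and $\lambda=2/\lfloor J^{1/d_1}\rfloor$ otherwise. Then $\cN_1(\lambda)^{r_1}\le J$, $\lambda^{2\beta_1}\lesssim J/s$ and $Q=\tilde O(W+J)$. Evaluating the infimum in $\rho(T)$ at $0$ and at $T^{-1/(2\beta_2+d_2)}$ gives the last term in \eqref{eq.rate}. Finally, both risks are at most $4M$.
\end{proof}

If $\cN_j(\lambda)\lesssim\lambda^{-s_j}$ for $\lambda\le1$, the same argument replaces $d_j$ by $s_jr_j$. For $j=2$ this needs no change of the architecture. The transformer thus adapts to the intrinsic dimension of the context embedding, as conjectured in \cite{KDS}.

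\begin{thm}\label{thm.lower}
Every estimator satisfies $\sup_\Theta R(\wh p\,)\gtrsim\cR(nT,T)$.
\end{thm}

Therefore $\cR(nT,T)$ is the minimax rate up to logarithmic factors. The cross-entropy minimizer attains it when $n\ge WT\vee T^{1+d_1/(2\beta_1)}$, because the last term of \eqref{eq.rate} then dominates. It can fail when there are fewer documents.

\begin{rem}
If $W\ge4n$, some cross-entropy minimizer has risk $\gtrsim1$, however large $T$ is. Take $g_0=0$, $h\equiv\delta_2e_1$ and $\phi_2(w)=\pm e_1$ with $\lfloor W/2\rfloor$ positive signs. Let $\mathcal U$ be the set of tokens that are not the last token of any training document. Given a minimizer, overwrite all rows of $D$ indexed by $\mathcal U$ with one of these rows, chosen uniformly. By concavity of the logarithm, the average loss does not increase. Hence some minimizer is constant on $\mathcal U$. Since $\mathcal U$ contains at least $W/8$ tokens of either sign, its $\ell^1$-error is $\gtrsim1$, and Pinsker's inequality applies.
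\end{rem}

The next result shows that training on the prompt is necessary in general. Let $\mathfrak F_N$ be the set of estimators $p_{\wh f}(X_{1:T})$ in which $\wh f$ is a transformer of model dimension $N$ chosen from the training documents alone. The training method and all other size parameters are arbitrary.

\begin{thm}\label{thm.fixed}
If $N\ge m_1+m_2$ and $100(N+1)\le W$, then
\[
\cR(nT,T)+\frac1n\lesssim\inf_{\wh p\in\mathfrak F_N}\sup_\Theta R(\wh p\,)=\tilde O\Big(\cR(nT,T)+\frac1n\Big).
\]
\end{thm}

The term $1/n$ comes from a rare context that does not occur in the training data. It dominates, for instance, when $n$ and $W$ are fixed and $T\to\infty$, and it is negligible when $n\ge T$. The upper bound in Theorem~\ref{thm.fixed} uses exponentially wide MLPs. We do not know whether a fixed transformer of the size in Corollary~\ref{cor.main} attains it. All our results are statistical, and we make no claim that the estimators can be computed efficiently.

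\subsection{Proof of the risk bounds}

Theorems~\ref{thm.lower} and~\ref{thm.fixed} are proved in Appendices~\ref{app.lower} and~\ref{app.fixed}. For Theorems~\ref{thm.erm} and~\ref{thm.gibbs} we need a covering bound and an approximation result. By Theorem 2 of \cite{KDS}, for $B\ge1$, $\Nm\ge N$ and any input length, the logarithm of the supremum-norm $\delta$-covering number of the class is at most
\[
\big(2WN+4HLN^2+3L\Lm\Nm^2\big)\log\Big(3+\delta^{-1}B(6H)^{10L^2}\big(B(\Nm+1)\big)^{38L^2\Lm}\Big).
\]
Thus $\mathcal T(\ell)$ contains a $1/(nT)$-net $\mathcal F$ with $\log|\mathcal F|\lesssim Q$.

\begin{thm}\label{thm.approx}
Suppose that the conditions of Theorem~\ref{thm.erm} hold and that $4r\le\ell\le T$. There is $f^*\in\mathcal T(\ell)$ such that, for every $h$ with $\|h\|_{\mathcal C^{\beta_2}}\le K$ and every $t\ge\ell$,
\[
\E\Big[\KL\big(p_0(h,x_{t+1}),p_{f^*}(X_{t-\ell+1:t})\big)\,\Big|\,h\Big]\lesssim\lambda^{2\beta_1}+\rho(\ell)\log\ell.
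\]
\end{thm}

Consider an example with true next-token distribution $p_0$ and label $X$. Put $Y_f=\log((p_0)_X/(p_f)_X)$, $\KL_f=\KL(p_0,p_f)$ and $C_M=4+8M$. Lemma~\ref{lem.softmax} gives $|Y_f-Y_{f'}|\le2\|f-f'\|_\infty$. It also gives, conditionally on the context functions and all earlier tokens,
\begin{equation}\label{eq.affinity}
\E[Y_f\mid\cdot\,]=\KL_f,\qquad\E[e^{-Y_f/2}\mid\cdot\,]=1-\tfrac12\dH^2(p_0,p_f)\le1-\KL_f/C_M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.erm}]
Let $\ell=T$, let $R(f)$ be the risk of a fixed $f$, and let $Y_f^{(i)}$ refer to the last token of document $i$. By \eqref{eq.affinity} and independence, $\exp(nR(f)/C_M-\frac12\sum_iY_f^{(i)})$ has expectation at most one. Summing over $\mathcal F$ and using Jensen's inequality,
\[
\E\max_{f\in\mathcal F}\Big(\frac{nR(f)}{C_M}-\frac12\sum_iY_f^{(i)}\Big)\le\log|\mathcal F|.
\]
The net point $\tilde f$ closest to $\wh f$ satisfies $\sum_iY_{\tilde f}^{(i)}\le\sum_iY_{f^*}^{(i)}+2$ and $R(\wh f\,)\le R(\tilde f)+2/n$. Hence
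\[
R(\wh p_{\rm erm})\le\frac2n+C_M\Big(\frac{R(f^*)}2+\frac{1+\log|\mathcal F|}n\Big),
\]
and Theorem~\ref{thm.approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gibbs}]
Consider $n+1$ complete independent documents. Number their $k_*=(n+1)\tau\ge nT/2$ examples consecutively, one document after the other. Let $Y_f^{(k)}$ and $\KL_f^{(k)}$ refer to example $k$. Define
\[
Z_k=\frac1{|\mathcal F|}\sum_{f\in\mathcal F}\exp\Big(-\frac12\sum_{k'\le k}Y_f^{(k')}\Big),\qquad
\pi_k(f)\propto\exp\Big(-\frac12\sum_{k'<k}Y_f^{(k')}\Big),
\]
and $a_k=\E\sum_f\pi_k(f)\KL_f^{(k)}$. The true probabilities cancel in $\pi_k$, so $\pi_k$ is the Gibbs distribution based on the first $k-1$ examples. We have $Z_k/Z_{k-1}=\sum_f\pi_k(f)\exp(-Y_f^{(k)}/2)$. Jensen's inequality and \eqref{eq.affinity} therefore give $\E\log(Z_k/Z_{k-1})\le-a_k/C_M$. Sum over $k$, and bound $Z_{k_*}$ from below by the term of the net point closest to $f^*$. Since $\rho(\ell)\le2\rho(T)$, Theorem~\ref{thm.approx} yields
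\begin{equation}\label{eq.online}
\frac1{k_*}\sum_{k=1}^{k_*}a_k\le C_M\Big(\frac{\log|\mathcal F|}{k_*}+\frac1{nT}+\frac1{2k_*}\sum_{k=1}^{k_*}\E\KL^{(k)}_{f^*}\Big)\lesssim M\Big(\frac Q{nT}+\lambda^{2\beta_1}+\rho(T)\log T\Big).
\end{equation}

Now fix $(i,j)$. The risk of $\wh p_{\rm Gibbs}$ is then the expectation of a nonnegative function of the first $i$ documents, of $h$, and of the segment $X_{T-\ell-j+1:T}$. The number $a_{i\tau+j+1}$ is the expectation of the same function with this segment replaced by $X_{1:\ell+j}$. Given $h$, the laws of the first $r$ tokens of the two segments differ by a factor of at most $\gamma^2$, by \eqref{eq.doeblin}. The later tokens follow the same transition rule. Hence the risk given $(i,j)$ is at most $\gamma^2a_{i\tau+j+1}$. Average over $(i,j)$ and apply \eqref{eq.online}.
\end{proof}

\section{Outline of the upper bound for the approximation error}\label{sec.sketch}

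The proof of Theorem~\ref{thm.approx} uses only \eqref{eq.doeblin} and the transition rule inside the input window. We may therefore denote the window by $X_{1:T}$, with $T\ge4r$. The transformer $f^*$ may depend on $(\phi_1,\phi_2,g_0)$, but not on $h$.

\paragraph{Piecewise polynomials.}
Let $\lambda_1=\lambda\wedge2$, and choose $\lambda_2\le2$ attaining the infimum in $\rho(T)$ up to a factor two. For $j=1,2$, partition the vocabulary into $\cN_j(\lambda_j)$ groups as in the definition of $\cN_j$. The \emph{cell} $c_j(x)$ is the tuple of groups of the last $r_j$ tokens of $x$. There are $J_j=\cN_j(\lambda_j)^{r_j}$ cells. Let $\psi_j(x)$ be the vector of all monomials of degree less than $\beta_j$ in $z_j(x)$. If $\|F\|_{\mathcal C^{\beta_j}}\lesssim1$, Taylor expansion at one point of each cell gives coefficient vectors $\theta_c$ with
\begin{equation}\label{eq.taylor}
\|\theta_c\|_2\lesssim1,\qquad\big|F(z_j(x))-\theta_{c_j(x)}^\top\psi_j(x)\big|\lesssim\lambda_j^{\beta_j}\quad\text{for all }x\in[W]^r.
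\end{equation}
Applying this to the components of $g_0$, we obtain bounded matrices $\Xi_c$ such that $\tilde g(x)=\clip_{\delta_1}(\Xi_{c_1(x)}\psi_1(x))$ is within $O(\lambda_1^{\beta_1})$ of $g_0(z_1(x))$.

\paragraph{Whitening.}
An arbitrary embedding can be nearly degenerate, so we standardize it. Let $\bar\phi$ be the mean of $\phi_2(w)$ for uniform $w$. Let $\sigma_i^2$ be the positive eigenvalues of its covariance matrix, with orthonormal eigenvectors $u_i$. If there are none, $h$ has no effect and the estimation step below is omitted. Define
\[
y(w)=\big(\sigma_i^{-1}u_i^\top(\phi_2(w)-\bar\phi)\big)_i,\qquad b(v)=(\sigma_iu_i^\top v)_i,\qquad\mathcal B=\prod_i[-\delta_2\sigma_i,\delta_2\sigma_i].
\]
Then $v^\top\phi_2(w)=b(v)^\top y(w)+v^\top\bar\phi$, and $b(v)\in\mathcal B$ if $\|v\|_2\le\delta_2$. For uniform $w$, the vector $y(w)$ has mean zero and identity covariance. In particular,
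\begin{equation}\label{eq.moments}
\frac1W\sum_w|y(w)_i|\le1,\qquad\frac1W\sum_wy(w)_i^2=1,\qquad|y(w)_i|\le\sqrt W.
\end{equation}
For $b\in\mathcal B$ we have $|b^\top y(w)|\le a_0:=2\delta_2\sqrt{m_2}$. Put $\kappa=e^{2a_0}$ and $\Gamma(b)=\log\sum_we^{b^\top y(w)}$. The gradient and Hessian of $\Gamma$ are the mean and covariance of $y$ under a distribution whose probabilities lie in $[\kappa^{-1}/W,\kappa/W]$. Hence, on $\mathcal B$,
\[
\|\nabla\Gamma\|_\infty\le\kappa,\qquad\kappa^{-1}I\preceq\nabla^2\Gamma\preceq\kappa I.
\]
It follows that, for every vector $\mu$, the projected gradient step
\begin{equation}\label{eq.step}
b\mapsto\operatorname{proj}_{\mathcal B}\big(b-\kappa^{-1}(\nabla\Gamma(b)-\mu)\big)
\end{equation}
is a contraction on $\mathcal B$ with factor $1-\kappa^{-2}$. Its fixed point $b^*(\mu)$ therefore satisfies
\begin{equation}\label{eq.inverse}
\|b^*(\mu)-b^*(\mu')\|_2\le\kappa\|\mu-\mu'\|_2,\qquad b^*(\nabla\Gamma(b))=b\quad\text{for }b\in\mathcal B.
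\end{equation}

\paragraph{A linear regression problem.}
We estimate the mean parameter $\mu(x)=\nabla\Gamma(b(h(z_2(x))))$. As in \cite{KDS}, the linguistic factor is removed by the weights $\omega_t=\exp(-\tilde g(x_t)^\top\phi_1(X_t))$. The conditional mean of $\omega_ty(X_t)$ contains a normalizing constant that need not be smooth in $z_2(x_t)$. We avoid it by using $\omega_t$ as a least squares weight, since $\omega_t(y(X_t)-\mu(x_t))$ is almost centered whatever this constant is. Let $\mathcal I=\{r+1,\ldots,T-r\}$. With sums over those $t\in\mathcal I$ for which $c_2(x_t)=c_2(x_{T+1})$, set
\begin{equation}\label{eq.estimator}
G=I+\sum_t\omega_t\psi_2(x_t)\psi_2(x_t)^\top,\quad S=\sum_t\omega_ty(X_t)\psi_2(x_t)^\top,\quad\wh\mu=\clip_\kappa\big(SG^{-1}\psi_2(x_{T+1})\big).
\end{equation}
The following lemmas are proved in Appendices~\ref{app.regression} and~\ref{app.construction}.

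\begin{lemma}\label{lem.regression}
$\E[\|\wh\mu-\mu(x_{T+1})\|_2^2\mid h]\lesssim\lambda_1^{2\beta_1}+\lambda_2^{2\beta_2}+J_2(\log T)/T$.
\end{lemma}

\begin{lemma}\label{lem.construction}
There is $f^*\in\mathcal T(T)$ such that, for all inputs and all $w$,
\[
\big|f^*(X_{1:T})_w-\tilde g(x_{T+1})^\top\phi_1(w)-b^*(\wh\mu)^\top y(w)\big|\lesssim1/T.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.approx}]
Both $f^*$ and $f_0$ are bounded by a constant. Lemma~\ref{lem.softmax}(iii), the identity covariance of $y$ and \eqref{eq.inverse} give
\[
\KL(p_0,p_{f^*})\lesssim\Var(f^*-f_0)\lesssim T^{-2}+\lambda_1^{2\beta_1}+\|\wh\mu-\mu(x_{T+1})\|_2^2.
\]
Apply Lemma~\ref{lem.regression} and use $\rho(T)\ge1/T$.
\end{proof}

\section{Related work}\label{sec.related}

The closest work is \cite{KDS}. The model, the transformer class, the covering bound, the weights $\omega_t$ and the attention heads that copy earlier tokens are taken from there. Their construction estimates the direction of $h$ by a Nadaraya--Watson estimator. It relies on the rotational symmetry of the von Mises--Fisher distribution, which is the source of their uniformity condition.

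For in-context regression with independent pairs, minimax rates were obtained in \cite{KNS}. Ching et al.\ \cite{Ching} showed that transformers can approximate local polynomial estimators. Seo and Kim \cite{SeoKim} treat mixtures of manifolds with softmax transformers of polynomial size. As in our construction, attention collects the normal equations and an MLP solves them. Adaptation over Besov classes is studied in \cite{ASI}. These results concern real-valued responses and do not cover the N2F model. Distribution-free bounds for truncated least squares are classical \cite{GKKW}, and the log-determinant argument in Appendix~\ref{app.regression} goes back to \cite{LW}.

The passage from cumulative log-loss to prediction risk follows \cite{YB}, and tempered posteriors are analyzed in \cite{Zhang}. Averaging over suffixes of a Markov chain is the device of Han, Jana and Wu \cite{HJW}. Jeon et al.\ \cite{JLLV} decompose the cumulative Bayesian error in meta-learning into a shared term of order $1/(nT)$ and a document-specific term of order $1/T$, each multiplied by a mutual information. Theorems~\ref{thm.gibbs} and~\ref{thm.lower} give a minimax counterpart for the N2F model.

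The rank constraint behind Theorem~\ref{thm.fixed} is known as the softmax bottleneck \cite{YDSC}. In our setting the true logits do have low rank, and the obstacle is to learn their span. The collapse of decoder rows for unseen tokens under gradient descent is studied in \cite{LFGS}.

\appendix

\section{Convergence of the Regression Estimator}\label{app.regression}

\begin{proof}[Proof of Lemma~\ref{lem.regression}]
We condition on $h$ and treat one coordinate of $y$ at a time, so that $y$ and $\mu$ are scalar. Put $\epsilon=\lambda_1^{\beta_1}+\lambda_2^{\beta_2}$.

\emph{Step 1: bias.} We have $\mu(x)=F(h(z_2(x)))$ with
\[
F(v)=\frac{W^{-1}\sum_we^{v^\top\phi_2(w)}y(w)}{W^{-1}\sum_we^{v^\top\phi_2(w)}}.
\]
Consider the ball $\|v\|_2\le\delta_2$. By \eqref{eq.moments} and $\|\phi_2(w)\|_2=1$, all partial derivatives of the numerator and the denominator are bounded there by $e^{\delta_2}$. The denominator is at least $e^{-\delta_2}$. Hence $\|F\circ h\|_{\mathcal C^{\beta_2}}\lesssim1$, uniformly over all embeddings.

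Let $q_0$ be the length of $\psi_2$ and let $d=q_0J_2$. Let $\Psi(x)\in\R^d$ contain $\psi_2(x)$ in the block indexed by $c_2(x)$ and zeros elsewhere. By \eqref{eq.taylor}, there is $\theta\in\R^d$ with $\|\theta\|_2^2\lesssim d$ and $|\mu(x)-\theta^\top\Psi(x)|\lesssim\epsilon$ for all $x$.

The definition of $F$ gives $\sum_we^{h^\top\phi_2(w)}(y(w)-\mu(x))=0$. Omitting the arguments of $h$, $g_0$ and $\tilde g$, we obtain
\[
\E\big[\omega_t(y(X_t)-\mu(x_t))\mid X_{1:t-1}\big]
=\frac{\sum_we^{h^\top\phi_2(w)}\big(e^{(g_0-\tilde g)^\top\phi_1(w)}-1\big)(y(w)-\mu(x_t))}{\sum_we^{f_0(h,x_t)_w}}.
\]
By \eqref{eq.moments}, this is $O(\lambda_1^{\beta_1})$. Write $\Psi_t=\Psi(x_t)$. Since $\omega_t\asymp1$, we can decompose
\[
\omega_t\big(y(X_t)-\theta^\top\Psi_t\big)=\xi_t+\eta_t,
\]
where $|\eta_t|\lesssim\epsilon$ and the $\xi_t$ are martingale differences. Their conditional variances are $O(1)$, again by \eqref{eq.moments}.

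\emph{Step 2: in-sample error.} With sums over all of $\mathcal I$, let
\[
V=I+\sum_t\Psi_t\Psi_t^\top,\qquad V_\omega=I+\sum_t\omega_t\Psi_t\Psi_t^\top,\qquad\wh\theta=V_\omega^{-1}\sum_t\omega_ty(X_t)\Psi_t.
\]
These matrices are block diagonal, so $\wh\mu=\clip_\kappa(\wh\theta^\top\Psi(x_{T+1}))$. The error $\Delta=\wh\theta-\theta$ satisfies $V_\omega\Delta=\sum_t(\xi_t+\eta_t)\Psi_t-\theta$. The matrices $V$ and $V_\omega$ are comparable up to constants, and $\|\sum_t\eta_t\Psi_t\|_{V^{-1}}^2\le\sum_t\eta_t^2$. Therefore
\[
\|\Delta\|_V^2\lesssim\Big\|\sum_t\xi_t\Psi_t\Big\|_{V^{-1}}^2+T\epsilon^2+d.
\]
Let $V_t$ and $Z_t$ be the versions of $V$ and $\sum_s\xi_s\Psi_s$ with sums restricted to $s\le t$. Both $\Psi_t$ and $V_t$ are determined by $X_{1:t-1}$, and $V_t\succeq V_{t-1}$. Hence, for $t\in\mathcal I$,
\[
\E\|Z_t\|_{V_t^{-1}}^2\le\E\|Z_{t-1}\|_{V_{t-1}^{-1}}^2+C\,\E\|\Psi_t\|_{V_t^{-1}}^2.
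\]
Moreover, $\|\Psi_t\|_{V_t^{-1}}^2=1-\det V_{t-1}/\det V_t\le\log(\det V_t/\det V_{t-1})$, and $\log\det V\le d\log(1+q_0T)$. Summing over $t$ gives
\begin{equation}\label{eq.insample}
\E\|\Delta\|_V^2\lesssim d\log T+T\epsilon^2.
\end{equation}

\emph{Step 3: error at the query.} Let $\nu$ be the uniform distribution on $[W]^r$, and put $F_u(x)=1\wedge(u^\top\Psi(x))^2$. Then $|F_u-F_{u'}|\le2q_0\|u-u'\|_\infty$. If $\|\Delta\|_V^2\le T$, let $\wh u$ be a point of the grid $T^{-1}\mathbb Z^d\cap[-T,T]^d$ closest to $\Delta$. Otherwise let $\wh u=0$. In both cases,
\[
\int F_\Delta\,d\nu\le\int F_{\wh u}\,d\nu+\frac{2q_0+\|\Delta\|_V^2}T,\qquad\sum_{t\in\mathcal I}F_{\wh u}(x_t)\le\|\Delta\|_V^2+2q_0.
\]
The tuples $x_{ir+1}$, $1\le i\le\lfloor T/r\rfloor-2$, are disjoint blocks of tokens with indices $ir+1\in\mathcal I$. There are at least $T/(4r)$ of them. By \eqref{eq.doeblin}, Lemma~\ref{lem.tail} applies to these blocks. The logarithm of the grid size is $O(d\log T)$, so \eqref{eq.insample} gives
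\[
\E\int F_\Delta\,d\nu\lesssim\frac{d\log T}T+\epsilon^2.
\]
Finally, $\Delta$ is determined by $X_{1:T-r}$, and the conditional law of $x_{T+1}$ given these tokens is at most $\gamma\nu$. Since $|\mu|\le\kappa$, we have $|\wh\mu-\mu(x_{T+1})|^2\lesssim F_\Delta(x_{T+1})+\epsilon^2$. This proves the lemma.
\end{proof}

\section{Construction of the Transformer}\label{app.construction}

\subsection{Arithmetic with multilayer perceptrons}

A \emph{circuit} of size $s$ computes $s$ numbers in succession. Each is an input, a constant, or a sum, product, positive part or reciprocal of earlier numbers. For $R\ge2$, an input is \emph{$R$-admissible} if all $s$ numbers lie in $[-R,R]$ and reciprocals are taken only of positive numbers. Circuits can express clipping and projection onto a box.

\begin{lemma}\label{lem.circuit}
For every circuit of size $s$ and every $\epsilon\in(0,1)$, there is a ReLU network with the following properties. Its parameters are bounded by a universal constant, and its depth and width are bounded by a universal polynomial in $s$ and $\log(R/\epsilon)$. If its input is within $\eta=\epsilon(5R^2)^{-s-1}$ of an $R$-admissible input $v$ in each coordinate, it returns all values of the circuit at $v$ up to error $\epsilon$.
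\end{lemma}

\begin{proof}
Earlier values are carried along by $u=u_+-(-u)_+$. Constants and scalings by large factors are produced by repeated doubling. Sums and positive parts are exact. By Lemma A.2 of \cite{SH}, a network of depth $k+4$ and width $6$, with parameters in $[-1,1]$, multiplies two numbers in $[0,1]$ up to error $2^{-k}$. After rescaling, products on $[-2R,2R]^2$ are computed up to error $\eta$ with depth $O(\log(R/\eta))$.

If the arguments of an operation have error $\epsilon'\le1/(2R)$, its exact result changes by at most $4R^2\epsilon'$. By induction, the error after $j$ operations is at most $(5R^2)^j\eta\le\epsilon\wedge1/(2R)$. This proves the lemma for circuits without reciprocals.

For $u\in[1/(2R),2R]$ and $v=1-u/(2R)$,
\[
\frac1{2R}\prod_{j=0}^{k-1}\big(1+v^{2^j}\big)=\frac{1-v^{2^k}}u,
\]
and all partial products are at most $4R^2$. Take $k=O(\log(R/\eta))$ and apply the case already proved. This gives a network of the required size that computes $1/u$ on this interval up to error $\eta$. The same induction now covers reciprocals.
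\end{proof}

\subsection{Proof of Lemma~\ref{lem.construction}}

Call a quantity \emph{moderate} if it is bounded by a constant power of $\Lambda$. Let $\eta$ be a tolerance with $\log(1/\eta)$ moderate. It is fixed in Step 4, independently of the preceding steps. At the end, $k_0$ is chosen so that $\Lambda^{k_0}$ exceeds all moderate quantities that occur.

We first record a separation property of the positional encoding, which is also used in \cite{KDS}. For distinct $s,t\in[T]$, let $a\ge1$ be minimal with $|s-t|\le T^{a/A}$. Then $|s-t|T^{-a/A}\in[T^{-1/A},1]$. Since $\cos u\le1-u^2/3$ on $[0,1]$ and $A\ge2\log T$,
\begin{equation}\label{eq.gap}
q_t^\top q_t=A,\qquad q_s^\top q_t\le A-\tfrac13T^{-2/A}\le A-\tfrac19.
\end{equation}

\emph{Step 1: encoder and first attention layer.} Give each group of the $j$-th partition a binary code of length $\lceil\log_2\cN_j(\lambda_j)\rceil$. The encoder maps $w$ to $\phi_1(w)$, $\phi_2(w)$, $y(w)/\sqrt W$ and the codes of its two groups. These are $O(\Lambda)$ numbers in $[-1,1]$. The shift $q_t\mapsto q_{t-i}$ is a block diagonal rotation. For $i\in[r]$, head $i$ can therefore use the scores $Bq_s^\top q_{t-i}$ and write the averaged encodings into unused coordinates. By \eqref{eq.gap}, every position $t>r$ then holds the encodings of $X_{t-r},\ldots,X_t$ up to error $2Te^{-B/9}$.

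\emph{Step 2: first MLP.} The map $u\mapsto(3u-1)_+-(3u-2)_+$ restores the code bits exactly at positions $t>r$. By \eqref{eq.gap}, $\I(t=s)=(1-9A+9q_s^\top q_t)_+$, and the parameters of this neuron are bounded by $3N\le B$. Using $2r$ such neurons, we obtain $\I(t\in\mathcal I)$ and $\I(t=T)$ exactly at all positions.

Next we retrieve $\Xi_{c_1(x_t)}$ and $\Xi_{c_1(x_{t+1})}$ by a two-level lookup, a standard device for memorization (see, for example, \cite{YSJ}). Split the code of a cell into two halves $(\alpha,\alpha')$, each with $O(J_1^{1/2})$ possible values. For a fixed binary string $u$, the indicator $\I(\alpha=u)=(1-\|\alpha-u\|_1)_+$ is a single neuron. If a table $\Xi(\cdot,\cdot)$ has entries in $[-C,C]$, then
\[
\Xi(\alpha,\alpha')=\sum_{u'}\Big(\sum_u\Xi(u,u')\I(\alpha=u)+2C\,\I(\alpha'=u')-C\Big)_+-C.
\]
The lookup thus needs two layers of width $O(J_1^{1/2})$.

For $t>r$, Lemma~\ref{lem.circuit} now computes
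\[
\tilde g(x_{t+1}),\qquad\psi_2(x_{t+1}),\qquad P_t=\Big(\omega_t\psi_2(x_t)\psi_2(x_t)^\top,\ \omega_ty(X_t)\psi_2(x_t)^\top/\sqrt W\Big)
\]
up to error $\eta/2$, with moderate depth and width. Here the exponential in $\omega_t$ is replaced by a Taylor polynomial of degree $O(\log(1/\eta))$. The input error $2Te^{-B/9}$ is within the tolerance of the lemma if $k_0$ is large. All exact values are bounded by a constant $C$.

For $\iota\in\{0,1\}$, the expression $(u+C\iota)_+-(u-C\iota)_+-C\iota$ equals $\iota\clip_C(u)$. With this gate, the MLP outputs a value and a key at each position:
\begin{itemize}
\item for $t\in\mathcal I$, the value is the approximation of $P_t$ and the key is the $\pm1$-code of $c_2(x_t)$;
\item for $t=T$, the value is $(I,0)$ and the key is the $\pm1$-code of $c_2(x_{T+1})$;
\item at all other positions, the value and the key are zero.
\end{itemize}
It also outputs the approximations of $\tilde g(x_{t+1})$ and $\psi_2(x_{t+1})$, and sets all remaining coordinates to zero.

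\emph{Step 3: second attention layer.} One head uses as scores $B$ times the inner products of the keys, and writes the averaged values into unused coordinates. Consider the output at position $T$. The maximal score is attained at $s=T$ and at all $s\in\mathcal I$ with $c_2(x_s)=c_2(x_{T+1})$. These positions receive a common weight $1/Z$ with $1\le Z\le T$. Any other $s\in\mathcal I$ receives weight at most $e^{-2B}$, and the remaining positions have value zero. The head therefore returns
\[
(\bar G,\bar S)=Z^{-1}\big(G,S/\sqrt W\big)
\]
up to error $\eta/2+CTe^{-2B}\le\eta$. The unknown factor $Z$ cancels in $SG^{-1}=\sqrt W\bar S\bar G^{-1}$.

\emph{Step 4: second MLP and decoder.} The matrices $\bar G$ and $\bar S$ have bounded entries and fixed dimensions, and $\bar G\succeq I/T$. Cramer's rule thus computes $\wh\mu$ by a circuit of constant size whose values are bounded by a power of $TW$.

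To compute $b^*(\wh\mu)$, let $\mathrm{Exp}$ be a Taylor polynomial of the exponential function of degree $O(\Lambda)$, with relative error at most $1/(TW)$ on $[-a_0,a_0]$. By \eqref{eq.moments}, the ratio
\[
\frac{W^{-1}\sum_w\mathrm{Exp}(b^\top y(w))\,y(w)}{W^{-1}\sum_w\mathrm{Exp}(b^\top y(w))}
\]
is within $O(1/(TW))$ of $\nabla\Gamma(b)$ on $\mathcal B$, and its denominator is $\asymp1$. Numerator and denominator are polynomials in at most $m_2$ variables. They have $O(\Lambda^{m_2})$ coefficients, each bounded by $W^{O(\Lambda)}$. In particular, no sum over the vocabulary has to be evaluated. Start at $b=0$ and iterate \eqref{eq.step} with $\mu=\wh\mu$ and with this ratio in place of $\nabla\Gamma$. By the contraction property, $O(\Lambda)$ steps lead to a point $\wh b$ within $O(1/(TW))$ of $b^*(\wh\mu)$.

Altogether, $(\tilde g(x_{T+1}),\sqrt W\,\wh b)$ is computed from $\bar G,\bar S,\psi_2(x_{T+1}),\tilde g(x_{T+1})$ by a circuit of moderate size. All inputs that occur are $R$-admissible with $\log R$ moderate. Lemma~\ref{lem.circuit} with $\epsilon=1/T$ provides the second MLP and fixes the tolerance $\eta$.

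The $w$-th row of the decoder is $(\phi_1(w)^\top,y(w)^\top/\sqrt W,0,\ldots,0)$. The resulting logits are within $O(1/T)$ of $\tilde g(x_{T+1})^\top\phi_1(w)+b^*(\wh\mu)^\top y(w)$. This target is bounded by $M_1\le M$, so clipping does not increase the error.

All depths, all widths apart from the lookup, and the number of occupied coordinates are moderate. The lookup fits because $\Nm\ge NJ_1^{1/2}$. Surplus heads are set to zero, and surplus layers and blocks carry the occupied coordinates forward unchanged. Thus $f^*\in\mathcal T(T)$ for sufficiently large $k_0$. \qed

\section{Proof of the Minimax Lower Bound}\label{app.lower}

We use a version of Assouad's lemma \cite[Section 2.7]{Tsy}. Consider N2F dynamics indexed by $\zeta\in\{-1,1\}^J$. Suppose that, for some $r_0\le r$, the law of the first $r_0$ tokens does not depend on $\zeta$, and that later tokens follow a kernel $p_\zeta(w\mid x)$ with $x\in[W]^{r_0}$. Let $\mathcal A_1,\ldots,\mathcal A_J\subset[W]^{r_0}\times[W]$ be disjoint. Suppose that $p_\zeta$ does not depend on $\zeta$ outside these sets, and that on $\mathcal A_j$ it depends only on $\zeta_j$, with values $p_+$ and $p_-$. Finally, suppose that
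\begin{equation}\label{eq.separation}
\Delta_j:=W^{-r_0}\sum_{(x,w)\in\mathcal A_j}\Big(\sqrt{p_+(w\mid x)}-\sqrt{p_-(w\mid x)}\Big)^2\asymp\frac{\epsilon^2}J.
\end{equation}

\begin{lemma}\label{lem.assouad}
Let $\zeta$ be uniformly distributed. Put $s=nT$ if all documents share the same $\zeta$, and $s=T$ if $\zeta$ is drawn independently for each document. If $\epsilon^2\le cJ/s$ for a small constant $c$, every estimator has average risk $\gtrsim\epsilon^2$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the index of the test document. Let $\mathcal D$ consist of the training data, the tokens $X_{1:T-r_0}$ and any auxiliary randomness. Let $q(\cdot\mid x)$ be the prediction made when the prompt ends with $x$. This is a function of $\mathcal D$. By \eqref{eq.doeblin} and $\KL\ge\dH^2$, the average risk is at least
\[
\gamma^{-1}\sum_{j=1}^J\E\Big[W^{-r_0}\sum_{(x,w)\in\mathcal A_j}\Big(\sqrt{p_\zeta(w\mid x)}-\sqrt{q(w\mid x)}\Big)^2\Big].
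\]
Let $\wh\zeta_j$ be the sign that minimizes the $j$-th bracket. If $\wh\zeta_j\ne\zeta_j$, the bracket is at least $\Delta_j/4$.

The conditional law of at most $4s$ tokens in $\mathcal D$ depends on $\zeta$. By the chain rule, \eqref{eq.doeblin} and Lemma~\ref{lem.softmax}(ii), flipping $\zeta_j$ changes the law of $\mathcal D$ by at most $4s\gamma(2+4M_0)\Delta_j\le1/2$ in Kullback--Leibler divergence. Pinsker's inequality gives $\mathbb P(\wh\zeta_j\ne\zeta_j)\ge1/4$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
It suffices to obtain each of the three terms in $\cR(nT,T)$, truncated at one.

\emph{The embeddings.} Let $\phi_2\equiv e_1$, $h\equiv\delta_2e_1$ and $g_0\equiv(\delta_1\wedge K)e_1$. Put $J=\lfloor W/2\rfloor$ and $\phi_1(2j-1)=-\phi_1(2j)=\epsilon\zeta_je_1$. If $W$ is odd, put $\phi_1(W)=0$. The tokens are independent, and the normalizing constant does not depend on $\zeta$. For $\epsilon\le1$, condition \eqref{eq.separation} holds with $r_0=0$ and $\mathcal A_j=\{2j-1,2j\}$. The choice $\epsilon^2=c(1\wedge J/(nT))$ gives the lower bound $1\wedge W/(nT)$.

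\emph{A common construction for the two functions.} Use $(m,r_0,\beta,s)=(m_1,r_1,\beta_1,nT)$ for $g_0$, and $(m,r_0,\beta,s)=(m_2-1,r_2,\beta_2,T)$ for $h$. Choose an even $k\in[2,W]$ with $k\asymp W\wedge s^{m/(2\beta+mr_0)}$. In the cube $[-1,1]^{m_1}$, respectively on the sphere $\mathbb S^{m_2-1}$, choose $k/2$ points with first coordinate at least $1/2$, and add their negatives. This can be done so that the $k$ points are $\lambda$-separated in $\|\cdot\|_\infty$, with $\lambda\asymp k^{-1/m}$ and $\lambda\le1$.

Assign the tokens cyclically to these points. Each point receives between $W/(2k)$ and $2W/k$ tokens. Hence the first coordinate of this embedding has variance $\asymp1$.

Let $z^{(1)},\ldots,z^{(J)}$, $J=k^{r_0}$, be all $r_0$-tuples of the points. Let $\chi$ be a smooth function with values in $[0,1]$, $\chi(0)=1$ and support in $\{\|z\|_\infty\le1/4\}$. Define
\[
\alpha_\zeta(z)=\epsilon\sum_{j=1}^J\zeta_j\,\chi\big((z-z^{(j)})/\lambda\big),\qquad\epsilon^2=c\,k^{r_0}/s.
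\]
The summands have disjoint supports, so $\|\alpha_\zeta\|_{\mathcal C^\beta}\lesssim\epsilon\lambda^{-\beta}\lesssim\sqrt c$. Also, $\alpha_\zeta$ vanishes at all zero-padded arguments.

For the linguistic function, use this embedding as $\phi_1$, put $g_0=\alpha_\zeta e_1$, and keep $\phi_2$ and $h$ constant. For the context function, use it as $\phi_2$, put $g_0=0$, and let $\Pi$ be uniform on the functions
\[
h_\zeta=\delta_2\big(e_1\sin\alpha_\zeta+e_2\cos\alpha_\zeta\big).
\]
These take values in $\delta_2\mathbb S^{m_2-1}$ and have H\"older norm at most $\delta_2+O(\sqrt c)$. For small $c$, both families lie in $\Theta$.

Let $\mathcal A_j$ consist of all $(x,w)$ for which $x$ is embedded as $z^{(j)}$. These $x$ form a fraction $\asymp1/J$ of $[W]^{r_0}$. For each of them, flipping $\zeta_j$ changes the logits by the first embedding coordinate times $2\epsilon$, respectively $2\delta_2\sin\epsilon$, up to sign. Parts (ii) and (iii) of Lemma~\ref{lem.softmax} give \eqref{eq.separation}. Lemma~\ref{lem.assouad} now yields the lower bound
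\[
\epsilon^2\asymp s^{-\frac{2\beta}{2\beta+mr_0}}\wedge\frac{W^{r_0}}s.\qedhere
\]
\end{proof}

\section{Transformers with Fixed Weights}\label{app.fixed}

\begin{proof}[Proof of Theorem~\ref{thm.fixed}]
\emph{Lower bound.} In view of Theorem~\ref{thm.lower}, only the term $1/n$ remains. Let $g_0=0$ and $\phi_2(w)=\zeta_we_1$, with $\zeta$ uniform on $\{-1,1\}^W$. Let $h\equiv\delta_2e_1$ with probability $1/(n+1)$, and $h\equiv\delta_2e_2$ otherwise. Call the first context \emph{rare}. Under the second context the tokens are independent and uniform.

With probability at least $1/(e(n+1))$, the test document is rare and no training document is. Conditionally on this event, the selected decoder $D$ is independent of $\zeta$.

For any prediction $q=\softmax(\clip_M(Dv))$ and any threshold $u$, the set $\{w:q_w>u\}$ has the form $\{w:(Dv)_w>u'\}$. Sets of this form have VC dimension at most $N+1$. By Sauer's lemma, there are at most
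\[
\big(eW/(N+1)\big)^{N+1}\le(100e)^{W/100}\le e^{W/16}
\]
of them. By Hoeffding's inequality, a fixed set differs from $\{w:\zeta_w=1\}$ in at most $W/4$ tokens with probability at most $e^{-W/8}$. With conditional probability at least $1-e^{-W/16}\ge1/2$, all these sets therefore differ from it in more than $W/4$ tokens.

Under the rare context, $(p_0)_w$ equals $p_+$ or $p_-$ according to the sign $\zeta_w$, where $p_+-p_-\ge(1-e^{-2\delta_2})/W$. Taking $u=(p_++p_-)/2$ shows that $\|p_0-q\|_1\ge(1-e^{-2\delta_2})/8$ for every $v$. Pinsker's inequality gives the lower bound $1/n$.

\emph{Upper bound.} For $n=1$, take the zero transformer. Otherwise put $n'=\lfloor n/2\rfloor$, $m=m_1+m_2$ and $\|v\|_W^2=W^{-1}\sum_wv_w^2$. Let $\bar p$ be the averaged Gibbs estimator of Corollary~\ref{cor.main}, with $M=M_1$, based on the first $n'$ documents. Let $\bar f(X_{1:T})$ be the vector $\log\bar p$, centered to have mean zero. It is bounded by a constant.

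The centered true logits equal $\Phi u$. Here $\Phi\in\R^{W\times m}$ contains the centered embeddings, and the bounded vector $u$ stacks the values of $g_0$ and $h$ at the end of the prompt. By Lemma~\ref{lem.softmax}(iii),
\[
\varepsilon:=\E\|\bar f(X_{1:T})-\Phi u\|_W^2=\tilde O\big(\cR(nT,T)\big).
\]

Use the next $n'$ documents as prompts, and let $v_i$ and $u_i$ be the corresponding values of $\bar f$ and $u$. Let $\wh P$ minimize $\sum_i\|(I-P)v_i\|_W^2$ over orthogonal projections $P$ of rank at most $m$. Comparison with the projection onto the range of $\Phi$ gives
\[
\sum_i\|(I-\wh P)\Phi u_i\|_W^2\le2\sum_i\|(I-\wh P)v_i\|_W^2+2\sum_i\|v_i-\Phi u_i\|_W^2\le4\sum_i\|v_i-\Phi u_i\|_W^2.
\]
The map $u\mapsto\|(I-\wh P)\Phi u\|_W^2$ is a nonnegative quadratic form in $m$ variables with bounded coefficients. On bounded sets, such forms have a $1/n$-net of logarithmic size $O(\log n)$. Applying Lemma~\ref{lem.tail} to the independent vectors $u_i$, after rescaling, shows that $\E\|(I-\wh P)\Phi u\|_W^2\lesssim\varepsilon+(\log n)/n$ for the test document.

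Put $\wh f=\clip_{M_1}(\wh P\bar f)$. Since $\|\Phi u\|_\infty\le2M_0\le M_1$,
\[
\|\wh f-\Phi u\|_W\le\|\bar f-\Phi u\|_W+\|(I-\wh P)\Phi u\|_W.
\]
By Lemma~\ref{lem.softmax}(iii), the risk of $p_{\wh f}$ is $O(\varepsilon+(\log n)/n)$.

It remains to represent $\wh f$ as a transformer of model dimension $N$. A sufficiently wide MLP interpolates arbitrary values on a finite set. Encode the token $w$ as the number $w$, and set the first attention layer to zero. The vectors $q_t$ are distinct, so the first MLP can output $X_t(W+1)^t$ at position $t$. A head with constant scores writes the average of these numbers into another coordinate, and this average determines the prompt. The second MLP maps it to the coordinates of $\wh P\bar f(X_{1:T})$ in a basis of the range of $\wh P$. This basis forms the decoder.
\end{proof}

\section{Technical Lemmas}

\begin{lemma}\label{lem.softmax}
Let $u,v\in[-M,M]^W$, $p=\softmax u$ and $q=\softmax v$. Then
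\begin{itemize}
\item[(i)] $\|\log p-\log q\|_\infty\le2\|u-v\|_\infty$;
\item[(ii)] $\dH^2(p,q)\le\KL(p,q)\le(2+4M)\,\dH^2(p,q)$;
\item[(iii)] $\frac12e^{-2M}\Var(u-v)\le\KL(p,q)\le\frac12e^{2M}\Var(u-v)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $u\mapsto\log\sum_we^{u_w}$ is $1$-Lipschitz for $\|\cdot\|_\infty$, which gives (i). By Lemma 5 of \cite{BM}, all probability vectors satisfy $\dH^2\le\KL\le(2+\log\max_wp_w/q_w)\,\dH^2$. Together with (i), this gives (ii).

For (iii), $\KL(p,q)$ is the remainder in the first-order Taylor expansion of the same function at $u$, evaluated at $v$. It therefore equals half the variance of $u-v$ under the softmax of an intermediate point. The probabilities of that distribution lie in $[e^{-2M}/W,e^{2M}/W]$. Since a variance is the minimal mean squared deviation from a constant, (iii) follows.
\end{proof}

\begin{lemma}\label{lem.tail}
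Let $\nu$ be a probability measure. Suppose that, for each $i\in[s]$, the conditional law of $U_i$ given $U_1,\ldots,U_{i-1}$ is at least $\gamma^{-1}\nu$. Every random element $\wh F$ of a finite set $\mathcal G$ of $[0,1]$-valued functions satisfies
\[
\E\int\wh F\,d\nu\le\frac{2\gamma}s\Big(\E\sum_{i=1}^s\wh F(U_i)+\log|\mathcal G|\Big).
\]
\end{lemma}

\begin{proof}
We have $e^{-u}\le1-u/2$ on $[0,1]$. Successive conditioning shows that $\exp\big(\frac s{2\gamma}\int F\,d\nu-\sum_iF(U_i)\big)$ has expectation at most one for each $F\in\mathcal G$. Sum over $\mathcal G$ and apply Jensen's inequality.
\end{proof}

\end{document}
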